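# The exact uniform Bahadur remainder of local polynomial quantile regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the Bahadur remainder of local polynomial quantile regression, including its constant, uniformly in the evaluation point, the quantile level and the data distribution. For undersmoothing bandwidths the supremum of the remainder is asymptotic to an explicit multiple of $(\log n/nh^d)^{3/4}$. The multiple has a phase transition at $h^d=n^{-1/5}$, and for the bootstrap it is larger by exactly $5^{1/4}$. For every polynomially decreasing bandwidth, no other linear term gives a smaller order. This proves a conjecture of Guerre and Sabbah, and shows that the faster rate stated by Lee, Song and Whang is incorrect. We also obtain remainders polynomially smaller than their stated rate, both by higher-order expansions and by a one-step estimator with the same linear term.

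## 1. Known results and what is new

For sample quantiles, the linear representation is due to Bahadur [1]. The exact size of its remainder was found by Kiefer [11, 12], and Hall [10] found exact rates for a bootstrapped quantile.

For local polynomial quantile regression with $d$ covariates and bandwidth $h$, put
$$N=nh^d,\qquad \delta=\sqrt{\log n/N}.$$
Chaudhuri [4] gave a pointwise representation, and Kong, Linton and Xia [13] gave one that is uniform in the covariate $x$. The strongest uniform statements I know are the following.

* Guerre and Sabbah [9, Theorem 2] bound the remainder by $O_P(\delta^{3/2})=O_P(N^{-3/4}\log^{3/4}n)$. Their bound is uniform in $x$, the level $\tau$ and comparable bandwidths, for a fixed distribution. After that theorem they conjecture that this order is optimal for expansions uniform in $x$.
* Lee, Song and Whang [14, Theorems 1 and 2] state the bound $O_P(N^{-3/4}\log^{1/2}n)$, uniformly in $x$, $\tau$ and the distribution, for the estimator and its bootstrap.

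Later work on series estimators gives analogous upper bounds (Cattaneo, Feng and Shigida [3]; Luo and Zhou [15]). I know of no earlier exact constant, or lower bound with the matching logarithm, for the supremum over $x$.

This paper proves four results.

1. **The exact remainder**, uniformly in $(x,\tau,P)$, for the estimator and its bootstrap (Theorem 1). This covers every bandwidth allowed in [14], and weakens the condition $N/\log^2n\to\infty$ there to $N/\log n\to\infty$.
2. **The Guerre–Sabbah conjecture**, in a stronger form: no sum of functions of single observations approximates the estimator to a smaller order (Theorem 2). In particular, the rate stated in [14] is false.
3. **Expansions of every order** $m$, with remainder $\delta^{2-2^{-m}}$ (Theorem 3).
4. **A computable estimator** with the same linear term and a polynomially smaller remainder (Theorem 4).

## 2. Setting and results

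### Assumptions

We observe i.i.d. copies $O_1,\dots,O_n$ of $O=(X,Y_1,\dots,Y_k)\sim P$, where $X\in\mathbb R^d$ and $k$ is fixed. The usual case is $k=1$; several outcomes are allowed as in [14].

Let $\mathcal X$ be a compact box with nonempty interior, and let $\mathcal X^+$ be its $\epsilon_0$-neighbourhood. Let $\mathcal T\subset(0,1)$ be a compact interval, possibly a single point. Write $t=(x,\tau)\in\mathcal X\times\mathcal T$.

Given $X=x\in\mathcal X^+$, the outcomes have a common marginal density $f(\cdot|x)$, with $\tau$-quantile $q_\tau(x)$. Put
$$H(y)=\sum_{l=1}^k1\{Y_l\le y\},\qquad \sigma_t^2=\operatorname{Var}\big(H(q_\tau(x))\mid X=x\big).$$
For $k=1$ we have $\sigma_t^2=\tau(1-\tau)$. Let $\mathcal P$ be any class of laws satisfying the following with common constants $C_0\ge1$ and $\epsilon_0>0$.

**(A1)** On $\mathcal X^+$, $X$ has a $C_0$-Lipschitz density $g$ with values in $[1/C_0,C_0]$. Each $q_\tau$, $\tau\in\mathcal T$, is $C_0$-Lipschitz and bounded by $C_0$ there, and $f\le C_0$ on $\mathbb R\times\mathcal X^+$. On the set
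$$\{(y,x):x\in\mathcal X^+,\ |y-q_\tau(x)|\le\epsilon_0\text{ for some }\tau\in\mathcal T\},$$
$f$ is $C_0$-Lipschitz and at least $1/C_0$.

**(A2)** If $k\ge2$, each pair $(Y_l,Y_{l'})$, $l\ne l'$, has a conditional density bounded by $C_0$ given $X\in\mathcal X^+$. Also $t\mapsto\sigma_t^2$ is $C_0$-Lipschitz and at least $1/C_0$.

Condition (A2) is needed only for Theorems 1 and 2. By (A1),
$$|\tau-\tau'|/C_0\le|q_\tau(x)-q_{\tau'}(x)|\le C_0|\tau-\tau'|. \tag{1}$$
In [14] the number $L$ of outcomes is random, and only observations with $L=k$ are used. To cover this, move the covariates of all other observations outside $\mathcal X^+$.

Throughout, the kernel $K\ge0$ integrates to one, vanishes outside a compact convex set $D$, and is Lipschitz on $D$. The uniform kernel is allowed. The bandwidth is deterministic, with $h\to0$ and $\delta\to0$. We call $x+hD$ the *window* at $x$.

### The estimator and its linear term

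Let $c(z)=(z^\alpha)_{|\alpha|\le r}\in\mathbb R^p$ be the vector of monomials of degree at most $r$. Let $Z=(X-x)/h$ and $\rho_\tau(u)=u(\tau-1\{u\le0\})$. The estimator $\hat\beta_t$ is any minimiser of
$$\beta\mapsto\frac1N\sum_{i=1}^nK(Z_i)\sum_{l=1}^k\rho_\tau\big(Y_{li}-\beta^\top c(Z_i)\big). \tag{2}$$
The score is
$$S_t(\beta)=\frac1N\sum_{i=1}^nK(Z_i)c(Z_i)\big\{k\tau-H_i(\beta^\top c(Z_i))\big\}.$$
The bootstrap versions $\hat\beta_t^*$ and $S_t^*$ give observation $i$ the weight $W_i$. Here $(W_i)$ is multinomial$(n;1/n,\dots,1/n)$ and independent of the data.

We centre at deterministic vectors $\beta_t$, which may depend on $n$ and $P$. Put
$$b_n=\sup_{P\in\mathcal P}\ \sup_t\ \sup_{z\in D}\big|\beta_t^\top c(z)-q_\tau(x+hz)\big|.$$
We use one of two conditions.

**(B)** $b_n\to0$ and $\sup_{P,t}|ES_t(\beta_t)|=o(\delta)$.

**(U)** $b_n=o(\delta)$.

Since $|ES_t(\beta_t)|\le Cb_n$, (U) implies (B).

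If the derivatives of $q_\tau$ up to order $r+1$ are uniformly bounded, the *Taylor vector* $\beta_t=(h^{|\alpha|}\partial^\alpha q_\tau(x)/\alpha!)_\alpha$ has $b_n=O(h^{r+1})$. Then (U) follows from $h^{r+1}=o(\delta)$, which is the undersmoothing condition QR2(ii) of [14].

Condition (B) can be met for every bandwidth, by the population minimiser used in [9]. Indeed, $-ES_t$ is the gradient of a convex function. This gradient is $O(h)$ at $(q_\tau(x),0,\dots,0)$, and the Hessian is uniformly positive definite on a fixed ball around that point. So $ES_t$ has a zero within $O(h)$ of that point.

Define
$$M_t=k\int g(x+hz)\,f\big(\beta_t^\top c(z)\,|\,x+hz\big)\,K(z)c(z)c(z)^\top dz,$$
$$L_t=M_t^{-1}S_t(\beta_t),\qquad L_t^*=M_t^{-1}\{S_t^*(\beta_t)-S_t(\beta_t)\},$$
$$R_t=\hat\beta_t-\beta_t-L_t,\qquad R_t^*=\hat\beta_t^*-\hat\beta_t-L_t^*.$$
We do not subtract the mean of $L_t$, so it carries the smoothing bias. The matrix used in [9], and under (U) the one used in [14], differ from $M_t$ by $O_P(\delta)$ after normalisation. This changes the linear terms by only $O_P(\delta^2)$.

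### The constant

Write $|\cdot|$ for the Euclidean norm. We measure remainders in any nonzero seminorm $\|b\|=\max_{w\in\mathcal W}w^\top b$, where $\mathcal W$ is compact and symmetric. Examples are the Euclidean norm and the absolute value of one coordinate.

Let $\Gamma=\int Kcc^\top$ and $\Omega=\int K^2cc^\top$; both are positive definite. Define
$$\varphi_w(u)=\int K^2\,(w^\top\Gamma^{-1}c)^2\,\big|c^\top\Gamma^{-1}\Omega^{1/2}u\big|\,dz,\qquad C_K=\max_{w\in\mathcal W,\ |u|=1}\varphi_w(u)^{1/2}>0.$$
For $r=0$ and the absolute value, $C_K=(\int K^2)^{3/4}$. Next put
$$s_t=\frac{\sigma_t^{1/2}}{k\,f(q_\tau(x)|x)\,g(x)^{3/4}},\qquad \bar s=\max_ts_t,\qquad \theta_n=\frac{d\log(1/h)}{\log n}.$$
If $\mathcal T$ has positive length, let
$$\lambda(\theta)=\begin{cases}(2\theta)^{1/4}(1-\theta)^{1/2},&0\le\theta\le1/5,\\[2pt] \sqrt2\,\big((1+\theta)/3\big)^{3/4},&1/5\le\theta\le1.\end{cases}$$
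If $\mathcal T$ is a point, let $\lambda(\theta)=\sqrt2\,(2\theta/3)^{3/4}$. Finally, set
$$\Lambda_n(P)=C_K\,\bar s\,\lambda(\theta_n).$$

### Results

**Theorem 1 (exact remainder).** *Assume (U). For every $\varepsilon>0$,*
$$\sup_{P\in\mathcal P}P\Big\{\Big|\delta^{-3/2}\sup_t\|R_t\|-\Lambda_n(P)\Big|>\varepsilon\Big\}\to0,$$
$$\sup_{P\in\mathcal P}P\Big\{\Big|\delta^{-3/2}\sup_t\|R_t^*\|-5^{1/4}\Lambda_n(P)\Big|>\varepsilon\Big\}\to0.$$

Bootstrap statements refer to the joint law of data and weights. Markov's inequality gives the versions conditional on the data.

Call $T_t=\sum_{i=1}^n\phi_{i,t}(O_i)$ an *additive statistic*. The functions $\phi_{i,t}$ are arbitrary and may depend on $n$ and $P$. We require only that the event below be measurable.

**Theorem 2 (no linear term has a smaller order).** *Assume $\liminf\theta_n>0$. Assume also that $\mathcal T$ is a point or that (U) holds. Then*
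$$\sup_{P\in\mathcal P}\ \sup_{T\text{ additive}}P\Big\{\sup_t\|\hat\beta_t-T_t\|\le\tfrac14\Lambda_n(P)\,\delta^{3/2}\Big\}\to0.$$

The case of a single level needs no undersmoothing, and it gives a lower bound for any larger set of levels. The assumptions of [9] imply ours on any box inside their covariate set. So Theorem 2 proves their conjecture whenever that set has nonempty interior and $h\le n^{-a}$ for some $a>0$. Some such bandwidth condition is necessary: if $\theta_n\to0$ and (U) holds, Theorem 1 gives a remainder $o_P(\delta^{3/2})$.

**The rate stated in [14].** Take $d=r=k=1$, $X$ uniform on $[-2,2]$, $Y$ an independent standard normal, $\mathcal X=[0,1]$ and $h=n^{-1/4}$. The assumptions of [14] hold. By Theorems 1 and 2, the remainders exceed the stated rate by a factor of order at least $\log^{1/4}n$. The error is in the proof of Lemma QR1(i) there. Knight's identity is applied at a shifted residual, while the score subtracted is evaluated at the unshifted residual. The difference of these two scores is omitted, and it is the leading term of the remainder; see (7) below.

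A faster rate therefore requires more terms or a different estimator. Both approaches work. Define
$$L_t^{(0)}=0,\qquad L_t^{(m+1)}=L_t^{(m)}+M_t^{-1}S_t(\beta_t+L_t^{(m)}),$$
so that $L_t^{(1)}=L_t$.

**Theorem 3 (all orders).** *Assume (B). For every integer $m\ge0$ and every $\nu>0$ there are $C,n_0$ such that, for $n\ge n_0$,*
$$\sup_{P\in\mathcal P}P\Big\{\sup_t|\hat\beta_t-\beta_t-L_t^{(m)}|>C\delta^{2-2^{-m}}\Big\}\le n^{-\nu}.$$
*The same holds for $\hat\beta_t^*$, with $S_t^*$ in the recursion.*

One extra term already gives the remainder $(\log n/N)^{7/8}$. For the ordinary quantile process, iterated approximations with these exponents are due to Deheuvels [5].

For the last result, let $h_0\ge h$ be a second bandwidth and put $\delta_0=(\log n/nh_0^d)^{1/2}$. Define a pilot $\tilde\beta_t$ by computing the estimator at bandwidth $h_0$ and multiplying coordinate $\alpha$ by $(h/h_0)^{|\alpha|}$. Let $\hat M_t$ have $j$-th column
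$$\delta^{-2/3}\{S_t(\tilde\beta_t)-S_t(\tilde\beta_t+\delta^{2/3}e_j)\},$$
where $e_j$ is the $j$-th unit vector. Following the classical one-step idea (see Bickel [2]), set
$$\check\beta_t=\tilde\beta_t+\hat M_t^{-1}S_t(\tilde\beta_t),\qquad \check\beta_t^*=\tilde\beta_t+\hat M_t^{-1}S_t^*(\tilde\beta_t).$$

**Theorem 4 (same linear term, smaller remainder).** *Suppose the derivatives of $q_\tau$ up to order $r+1$ are bounded by $C_0$ on $\mathcal X^+$. Let $\beta_t$ be the Taylor vector, and assume $h_0^{r+1}=o(\delta_0)$. For every $\nu>0$ there are $C,n_0$ such that, for $n\ge n_0$ and $P\in\mathcal P$, with probability at least $1-n^{-\nu}$ all $\hat M_t$ are invertible and*
$$\sup_t\big(|\check\beta_t-\beta_t-L_t|+|\check\beta_t^*-\check\beta_t-L_t^*|\big)\le C\delta^{3/2}\big\{(h/h_0)^{d/4}+\delta^{1/6}\big\}.$$

Suppose $h=n^{-a}$ with $1/(2r+2+d)<a<1/d$, the range given in [14]. Take $h_0=n^{-a_0}$ with $1/(2r+2+d)<a_0<a$. The bound is then $O(n^{-\varepsilon}N^{-3/4})$ for some $\varepsilon>0$.

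## 3. Oscillation bounds and proofs of Theorems 3 and 4

From now on (B) holds and $n$ is large. All constants and all $O$ and $o$ terms are uniform in $t$ and $P$. "With high probability" means on a measurable event whose probability tends to one uniformly in $P$.

For a function $\phi$ of one observation, write
$$\mathbb P\phi=\frac1N\sum_i\phi(O_i),\qquad \mathbb P^*\phi=\frac1N\sum_iW_i\phi(O_i),\qquad P_h\phi=h^{-d}E\phi,$$
$$\|\phi\|_h^2=P_h|\phi|^2,\qquad \mathbb G=\mathbb P-P_h,\qquad \mathbb G^*=\mathbb P^*-\mathbb P.$$
Define
$$\psi_t(b)=K(Z)c(Z)\big\{k\tau-H((\beta_t+b)^\top c(Z))\big\}.$$
Let $\Psi_t(b)=\mathbb P\psi_t(b)=S_t(\beta_t+b)$ and $\Psi_t^*(b)=\mathbb P^*\psi_t(b)$. Fix $\epsilon_1>0$ with $\epsilon_1\sup_D|c|\le\epsilon_0/2$.

Call a class of functions *tame* if its members are bounded by $C$ and it is covered by $n^C$ brackets $[\underline\phi,\overline\phi]$ with $E(\overline\phi-\underline\phi)\le C/n$. Vector functions are treated coordinatewise. A single bounded function and a bounded set of constants are tame classes. Sums and products of tame classes are tame.

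The class $\{\psi_t(b):t\in\mathcal X\times\mathcal T,\ |b|\le\epsilon_1\}$ is tame. To see this, note that $\beta=\beta_t+b$ is bounded, because $q_\tau$ and $b_n$ are. Divide the range of $(x,\tau,\beta)$ into $n^C$ cells of diameter at most $n^{-2}$. Since $h\ge1/n$, $Z$ varies by at most $1/n$ within a cell. The oscillation of the function over a cell is therefore at most
$$C/n+C\,1\{\operatorname{dist}(Z,\partial D)\le1/n\}+C\,1\{Z\in D\}\sum_l1\{|Y_l-\beta^\top c(Z)|\le C/n\},$$
evaluated at any fixed point of the cell. This has expectation $O(1/n)$, because $D$ is convex and $f,g$ are bounded.

**Lemma 1.** *For a tame class and $\nu>0$, with probability at least $1-n^{-\nu}$, every member $\phi$ satisfies*
$$|\mathbb G\phi|+|\mathbb G^*\phi|\le C(\delta\|\phi\|_h+\delta^2).$$

*Proof.* We may take the bracket endpoints to be bounded. Bernstein's inequality and a union bound give $|\mathbb Gu|\le C(\delta\|u\|_h+\delta^2)$ for all endpoints $u$ and their squares, with probability at least $1-n^{-\nu}/2$. On this event, $\mathbb Pu^2\le C(\|u\|_h^2+\delta^2)$ for all endpoints.

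Conditionally on the data, Bernstein's inequality gives, with probability at least $1-n^{-\nu}/2$,
$$|\mathbb G^*u|\le C\big(\delta(\mathbb Pu^2)^{1/2}+\delta^2\big)$$
for all endpoints. So the claim holds for endpoints.

Now let $\phi\in[\underline\phi,\overline\phi]$. Then $P_h(\overline\phi-\underline\phi)\le C/N\le C\delta^2$, and both endpoints have $\|\cdot\|_h$-norm at most $\|\phi\|_h+C\delta$. For $\mathbb Q=\mathbb P$ or $\mathbb P^*$, positivity gives
$$(\mathbb Q-P_h)\underline\phi-C\delta^2\le(\mathbb Q-P_h)\phi\le(\mathbb Q-P_h)\overline\phi+C\delta^2.$$
The lemma follows. ∎

By (A1), $M_t\ge c_0I$ for some $c_0>0$. Also, for $|a|,|b|\le\epsilon_1$,
$$\|\psi_t(b)-\psi_t(a)\|_h^2\le C|b-a|,\qquad |P_h\psi_t(b)-P_h\psi_t(0)+M_tb|\le C|b|^2. \tag{3}$$
The first bound uses the boundedness of $f$, and the second uses its Lipschitz property. By Lemma 1 and (B), with probability at least $1-n^{-\nu}$ we have, for all $t$ and all $|a|,|b|\le\epsilon_1$,
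$$|\Psi_t(0)|\le C\delta, \tag{4}$$
$$|\Psi_t(b)-\Psi_t(a)+M_t(b-a)|\le C\big(\delta|b-a|^{1/2}+\delta^2+|a|^2+|b|^2\big). \tag{5}$$
The same bounds hold for $\Psi_t^*$. The next lemma is a convexity argument in the manner of Pollard [16].

**Lemma 2.** *Fix $C_1$. On the event (4)–(5), for all $t$ and all $|a|\le C_1\delta$,*
$$|\hat\beta_t-\beta_t-a|\le C(|\Psi_t(a)|+\delta^2).$$
*The same holds for $\hat\beta_t^*$ and $\Psi_t^*$.*

*Proof.* Put $\hat b=\hat\beta_t-\beta_t$ and $\varrho=C'(|\Psi_t(a)|+\delta^2)$. By (4) and (5), $\varrho=O(\delta)$. Suppose $|\hat b-a|>\varrho$. Let $e=(\hat b-a)/|\hat b-a|$ and $b=a+\varrho e$.

The vector $-\Psi_t(b)$ is a subgradient of the convex function (2) at $\beta_t+b$. Since $\hat\beta_t$ is a minimiser, $\Psi_t(b)^\top(\hat b-b)\ge0$. Hence, by (5),
$$0\le e^\top\Psi_t(b)\le|\Psi_t(a)|-c_0\varrho+C(\delta\sqrt\varrho+\delta^2+\varrho^2)\le|\Psi_t(a)|-\tfrac12c_0\varrho+C\delta^2.$$
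Here $C$ does not depend on $C'$. This is a contradiction if $C'$ is large enough. The bootstrap weights are nonnegative, so the same proof applies to $\hat\beta_t^*$. ∎

**Proof of Theorem 3.** We show by induction that
$$|L_t^{(m)}|\le C_m\delta,\qquad |\Psi_t(L_t^{(m)})|\le C_m\delta^{2-2^{-m}}.$$
For $m=0$ this is (4). For the induction step take $a=L_t^{(m)}$ and $b=L_t^{(m+1)}$. Then $M_t(b-a)=\Psi_t(a)$, so $|b|\le C\delta$, and (5) gives
$$|\Psi_t(b)|\le C\big(\delta|\Psi_t(a)|^{1/2}+\delta^2\big)\le C\delta^{2-2^{-m-1}}.$$
Now apply Lemma 2 with $a=L_t^{(m)}$. The bootstrap proof is identical. ∎

**Proof of Theorem 4.** Condition (U) holds at both bandwidths. Put $\tilde b=\tilde\beta_t-\beta_t$. Theorem 3 with $m=0$ at bandwidth $h_0$ gives $|\tilde b|\le C\delta_0\le C\delta$, since the rescaling factors are at most one.

Apply (5) to the pair $\tilde b$ and $\tilde b+\delta^{2/3}e_j$. This gives $\hat M_t=M_t+O(\delta^{2/3})$. Apply it also to the pair $0$ and $\tilde b$. This gives
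$$\Psi_t(\tilde b)=\Psi_t(0)-M_t\tilde b+O(\delta\delta_0^{1/2}+\delta^2),$$
and in particular $\Psi_t(\tilde b)=O(\delta)$. Therefore
$$\check\beta_t-\beta_t=\tilde b+M_t^{-1}\Psi_t(\tilde b)+O(\delta^{5/3})=L_t+O(\delta\delta_0^{1/2}+\delta^{5/3}).$$
Likewise, $\check\beta_t^*-\beta_t=L_t+L_t^*$ up to the same error. Finally, $\delta_0/\delta=(h/h_0)^{d/2}$. ∎

## 4. The leading term of the remainder

Put $\mu_t=kg(x)f(q_\tau(x)|x)$, so that $M_t=\mu_t\Gamma+o(1)$. Define
$$Q_t=\frac{\sigma_t\sqrt{g(x)}}{\mu_t}\,\Gamma^{-1}\Omega^{1/2},\qquad \zeta_t=\big(g(x)\sigma_t^2\Omega\big)^{-1/2}\psi_t(0),$$
$$\chi_t(u)=\delta^{-1/2}\mu_t^{-1}\Gamma^{-1}\{\psi_t(\delta Q_tu)-\psi_t(0)\},\qquad u\in\mathbb R^p.$$
For $u$ in a bounded set, the classes $\{\zeta_t\}$ and $\{\delta^{1/2}\chi_t(u)\}$ are tame.

**Lemma 3.** *Let $\xi_{t,1}=\delta^{-1}\mathbb G\zeta_t$ and $\xi_{t,2}=\delta^{-1}\mathbb G^*\zeta_t$. With high probability, uniformly in $t$,*
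$$\begin{aligned}\delta^{-3/2}R_t&=\delta^{-1}\mathbb G\chi_t(\xi_{t,1})+o(1),\\ \delta^{-3/2}R_t^*&=\delta^{-1}\mathbb G\{\chi_t(\xi_{t,1}+\xi_{t,2})-\chi_t(\xi_{t,1})\}+\delta^{-1}\mathbb G^*\chi_t(\xi_{t,1}+\xi_{t,2})+o(1).\end{aligned} \tag{6}$$
*Here and below, random arguments are substituted after $\mathbb G$ or $\mathbb G^*$ is applied.*

*Proof.* Theorem 3 with $m=2$ gives $R_t=M_t^{-1}\Psi_t(L_t)+O(\delta^{7/4})$. Since $\Psi_t(0)=M_tL_t$, (3) gives
$$R_t=M_t^{-1}\mathbb G\{\psi_t(L_t)-\psi_t(0)\}+O(\delta^{7/4}). \tag{7}$$
The first bootstrap iterate is $L_t+L_t^*$, so in the same way
$$R_t+R_t^*=M_t^{-1}(\mathbb G+\mathbb G^*)\{\psi_t(L_t+L_t^*)-\psi_t(0)\}+O(\delta^{7/4}).$$

By Lemma 1, $\xi_{t,1}$ and $\xi_{t,2}$ are bounded. With (B), this gives $L_t=\delta Q_t\xi_{t,1}+o(\delta)$ and $L_t^*=\delta Q_t\xi_{t,2}+o(\delta)$.

By Lemma 1 and (3), the empirical process terms above are $O(\delta^{3/2})$. Moving their arguments by $o(\delta)$ changes them by $o(\delta^{3/2})$. We may therefore substitute these approximations for $L_t$ and $L_t^*$, and replace $M_t$ by $\mu_t\Gamma$. Subtracting the two expansions gives the formula for $R_t^*$. ∎

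**Lemma 4.** *Uniformly in $t$, in $w\in\mathcal W$, and in $u,u'$ in a bounded set,*
$$P_h\zeta_t\zeta_t^\top=I+o(1),\qquad P_h\big(|\zeta_t||\chi_t(u)|\big)=o(1), \tag{8}$$
$$\|w^\top\{\chi_t(u)-\chi_t(u')\}\|_h^2=s_t^2\varphi_w(u-u')+o(1). \tag{9}$$
*Suppose also that (U) holds. Fix $\eta\in(0,1)$ and let $t'=(x',\tau')$ with $|x-x'|\le\eta h$. For large $n$, with $C$ independent of $\eta$,*
$$\begin{aligned}\|\zeta_t-\zeta_{t'}\|_h^2&\le C\eta&&\text{if }|\tau-\tau'|\le\eta,\\ \|\chi_t(u)-\chi_{t'}(u)\|_h^2&\le C\eta&&\text{if }|\tau-\tau'|\le\eta\delta.\end{aligned} \tag{10}$$

*Proof.* By (A1) and (A2), for $y'\le y$ and $X\in\mathcal X^+$,
$$E[(H(y)-H(y'))^2\mid X]=k\int_{y'}^yf(s|X)\,ds+O(|y-y'|^2). \tag{11}$$
The left side is also at most $C|y-y'|$.

In the window, the conditional second moment of $k\tau-H(\beta_t^\top c(Z))$ is $\sigma_t^2+O(h+b_n)$. This gives the first part of (8).

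Given $X$, the function $\chi_t(u)$ is $O(\delta^{-1/2})$ and is nonzero with probability $O(\delta)$. This gives the second part of (8). It also gives $E[|\chi_t(u)|^2\mid X]\le C$.

By (11), the left side of (9) equals
$$\mu_t^{-1}\int K^2(w^\top\Gamma^{-1}c)^2\,|c^\top Q_t(u-u')|\,dz+o(1).$$
This proves (9), because $\sigma_t\sqrt{g(x)}/\mu_t^2=s_t^2$.

For (10), the symmetric difference of the two windows has volume at most $C\eta h^d$, by convexity. Conditional second moments are bounded, so this region contributes at most $C\eta$.

On the intersection of the windows, the factors $Kc$, $g$, $\mu_t$, $\sigma_t$, $Q_t$ and $\tau$ change by $O(\eta)$. By (1), the thresholds $\beta_t^\top c(Z)$ at $t$ and $t'$ differ by at most $C_0|\tau-\tau'|+2b_n$. So the arguments of $H$ change by $O(\eta)$ in the first case and by $O(\eta\delta)$ in the second. The bound following (11) gives (10). ∎

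## 5. The maximum of the leading term

We treat three sampling schemes together. Each has $\kappa$ centred processes $\mathbb G_1,\dots,\mathbb G_\kappa$.

* **Scheme I:** $\kappa=1$ and $\mathbb G_1=\mathbb G$.
* **Scheme II:** $\kappa=2$ and $(\mathbb G_1,\mathbb G_2)=(\mathbb G,\mathbb G^*)$.
* **Scheme III:** $\kappa=4$. Take four independent samples from $P$, of sizes $n_1=n_2=\lfloor n/2\rfloor$ and $n_3=n_4=\lceil n/2\rceil$. Let $\mathbb G_j\phi=\sqrt2\,N^{-1}\big(\sum_{\text{sample }j}\phi(O_i)-n_jE\phi\big)$.

Lemma 1 holds for every $\mathbb G_j$, with the same proof.

Fix linear maps $A_j,A_j':\mathbb R^{\kappa p}\to\mathbb R^p$. For $u\in\mathbb R^{\kappa p}$ define
$$\chi_{t,j}(u)=\chi_t(A_ju)-\chi_t(A_j'u),\qquad F_t(u)=\delta^{-1}\sum_j\mathbb G_j\chi_{t,j}(u),\qquad \xi_t=\delta^{-1}(\mathbb G_j\zeta_t)_{j\le\kappa},$$
$$V_w(u)=\sum_j\varphi_w\big((A_j-A_j')u\big),\qquad v^2=\max_{w\in\mathcal W,\ |u|=1}V_w(u).$$
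Note that $V_w$ is positively homogeneous of degree one. We assume $v>0$.

**Proposition 5.** *The following hold uniformly in $P\in\mathcal P$.*

*(i) Under (U), $\ \sup_t\|F_t(\xi_t)\|\le v\bar s\lambda(\theta_n)+o_P(1)$.*

*(ii) If (U) holds or $\mathcal T$ is a point, $\ \sup_t\|F_t(\xi_t)\|\ge v\bar s\lambda(\theta_n)-o_P(1)$.*

Put $\gamma=(1+\theta)/2$ if $\mathcal T$ has positive length, and $\gamma=\theta$ otherwise. Then
$$\lambda(\theta)=\max\{\sqrt a\,y:\ a,y\ge0,\ a^2\le2\theta,\ a^2+y^2\le2\gamma\}. \tag{12}$$
Indeed, $a(2\gamma-a^2)$ is maximised on the allowed range at $a^2=\min(2\theta,2\gamma/3)$.

In the proof, $a$ is the size of $\xi_t$ and $y$ is the standardised size of $F_t$. There are about $n^\theta$ effectively different values of $\xi_t$, and about $n^\gamma$ of the pair. This gives the two constraints in (12), as in Derrida's generalised random energy model [8].

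### Moderate deviations

In the *Poisson model*, each sample size is replaced by an independent Poisson variable with the same mean. The weights $W_i$ are replaced by i.i.d. Poisson$(1)$ variables. The centring terms $nE\phi$ and $n_jE\phi$ are unchanged. We use two standard facts.

* In the Poisson model, the values of $(\mathbb G_j)_j$ on families of functions supported in disjoint sets are independent.
* The original model is the Poisson model conditioned on the sample sizes, and in Scheme II also on $\sum W_i=n$. By Stirling's formula, the conditioning event has probability at least $C^{-1}n^{-2}$.

**Lemma 6.** *Take any sequence of laws and any vector functions $\phi_{n,j}$ of fixed dimension with $\delta\sup|\phi_{n,j}|\to0$. Put*
$$\Xi_n=\delta^{-1}\sum_j\mathbb G_j\phi_{n,j},\qquad \Sigma_n=\sum_jP_h\phi_{n,j}\phi_{n,j}^\top.$$

*(a) If $\Sigma_n\le(1+o(1))I$, then in the original model $P(|\Xi_n|\ge y)\le n^{-y^2/2+o(1)}$ for each $y>0$.*

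*(b) If $\Sigma_n$ is bounded and $\Sigma_n\ge\varrho I$ with $\varrho>0$, then in the Poisson model $P(|\Xi_n-z|<\eta)\ge n^{-|z|^2/(2\varrho)-o(1)}$ for each vector $z$ and each $\eta>0$.*

*Proof.* Fix a vector $\omega$ and put $a_j=\delta\,\omega^\top\phi_{n,j}$. Then $\sup|a_j|\to0$. Recall that $\log n=N\delta^2$.

In Scheme II, the inequality $x\le e^{x-1}$ gives
$$E\Big[e^{\sum_i(W_i-1)a_2(O_i)}\,\Big|\,\text{data}\Big]=\Big(\frac1n\sum_ie^{a_2(O_i)}\Big)^ne^{-\sum_ia_2(O_i)}\le\exp\sum_i(e^{a_2}-1-a_2)(O_i).$$
Using the same inequality again,
$$\log Ee^{(\log n)\,\omega^\top\Xi_n}\le nE\big[\exp(a_1+e^{a_2}-1-a_2)-1-a_1\big].$$
Scheme I is the case $a_2=0$. In Scheme III the bound is $\sum_jn_jE[e^{\sqrt2a_j}-1-\sqrt2a_j]$. In the Poisson model these bounds are equalities. By Taylor expansion, each bound equals
$$(1+o(1))\,\frac n2\sum_jEa_j^2=(1+o(1))\,\frac{\log n}2\,\omega^\top\Sigma_n\omega.$$

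For (a), apply Chernoff's bound in each direction of a finite net of the unit sphere. Then let the mesh tend to zero.

For (b), pass to a subsequence on which $\Sigma_n\to\Sigma\ge\varrho I$. The normalised cumulant generating functions then converge everywhere to $\omega^\top\Sigma\omega/2$. The Gärtner–Ellis theorem [7, Theorem 2.3.6] gives, for open $G$,
$$\liminf\frac{\log P(\Xi_n\in G)}{\log n}\ge-\inf_{z\in G}\tfrac12z^\top\Sigma^{-1}z.$$
This implies (b). ∎

The lemma holds for arbitrary sequences. Its bounds are therefore uniform over families that satisfy its hypotheses uniformly.

### Proof of Proposition 5

It suffices to consider an arbitrary sequence of laws in $\mathcal P$ and a subsequence on which $\theta_n\to\theta\in[0,1]$. The function $\lambda$ is continuous, and $\bar s$ stays between positive constants. Fix a small $\eta>0$. The constants $C$ below do not depend on $\eta$.

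By Lemma 1 and (3), with high probability,
$$|\xi_t|\le C_1,\qquad |F_t(u)-F_t(u')|\le C|u-u'|^{1/2}+C\delta^{1/2} \tag{13}$$
for all $t$ and all $|u|,|u'|\le C_1$. We take $C_1\ge2$. Since $F_t(0)=0$, $F_t$ is bounded on this ball.

Under (U), Lemma 1 and (10) also give the following with high probability, whenever $|x-x'|\le\eta h$ and $|u|\le C_1$:
$$\begin{aligned}|\xi_t-\xi_{t'}|&\le C\sqrt\eta&&\text{if }|\tau-\tau'|\le\eta,\\ |F_t(u)-F_{t'}(u)|&\le C\sqrt\eta&&\text{if }|\tau-\tau'|\le\eta\delta.\end{aligned} \tag{14}$$

**Upper bound.** Take a grid of mesh $\eta h$ in $x$ and $\eta$ in $\tau$. It has $n^{\theta+o(1)}$ points. By (8), Lemma 6(a), a union bound and (14), with high probability
$$\sup_t|\xi_t|\le\sqrt{2\theta}+C\sqrt\eta. \tag{15}$$

Next take a finer grid, of mesh $\eta h$ in $x$ and $\eta\delta$ in $\tau$. Since $1/\delta=n^{(1-\theta)/2+o(1)}$, it has $n^{\gamma+o(1)}$ points. Take finite $\eta$-nets of the ball $\{|u|\le C_1\}$ and of $\mathcal W$. For $t'$ in the fine grid and $u,w$ in the nets, put
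$$y_{t'}(u,w)=\frac{w^\top F_{t'}(u)}{(s_{t'}^2V_w(u)+\eta)^{1/2}}.$$

The vector $(\xi_{t'},y_{t'}(u,w))$ has the form $\Xi_n$ of Lemma 6. Its defining functions are $O(\delta^{-1/2})$ for fixed $\eta$. By (8) and (9), $\Sigma_n\le(1+o(1))I$. A union bound shows that, with high probability,
$$|\xi_{t'}|^2+y_{t'}(u,w)^2\le2\gamma+\eta\quad\text{for all such }t',u,w. \tag{16}$$

Given any $t$, choose a neighbouring $t'$ in the fine grid. Choose $u$ in the net with $|u-\xi_{t'}|\le\eta$. Choose $w$ in the net with $\|F_{t'}(u)\|\le w^\top F_{t'}(u)+C\eta$. Write $a=|\xi_{t'}|$ and $y=|y_{t'}(u,w)|$. By (13) and (14),
$$\|F_t(\xi_t)\|\le w^\top F_{t'}(u)+C\eta^{1/4}\le y\,\{\bar s^2v^2(a+\eta)+\eta\}^{1/2}+C\eta^{1/4}.$$
By (15) and (16), the pair $(a,y)$ satisfies the constraints in (12) up to errors that vanish with $\eta$. Letting $\eta\to0$ proves (i).

**Lower bound.** We may assume $\theta>0$, since $\lambda(0)=0$. Fix $a,y>0$ with
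$$a^2<2\theta,\qquad a^2+y^2<2\gamma. \tag{17}$$
Choose $w\in\mathcal W$ and $u$ with $|u|=a$ and $V_w(u)=av^2$. Let $(x_0,\tau_0)$ maximise $s_t$. We will find a point $t$ at which $\xi_t$ is close to $u$ and $w^\top F_t(u)$ is close to $v\bar s\sqrt a\,y$.

*Step 1: disjoint windows and slabs.* Choose a set $\mathcal X_\eta\subset\mathcal X$ of $n^{\theta+o(1)}$ points within $\eta$ of $x_0$, with pairwise disjoint windows. Call $[q_{\tau_0}(X)-\eta,\ q_{\tau_0}(X)+\eta]$ the *band*.

The functions $\chi_{t,j}(u)$ vanish unless some outcome lies within $C\delta$ of $\beta_t^\top c(Z)$. Call this interval the *slab* at $t$.

If $\mathcal T$ is a point, put $\mathcal T_\eta=\{\tau_0\}$. The slab lies in the band for large $n$, because $b_n\to0$.

Otherwise (U) holds, and the slab at $t$ lies within $C_2\delta$ of $q_\tau(X)$ for some constant $C_2$. Let $\mathcal T_\eta\subset\mathcal T$ be a grid of spacing $3C_0C_2\delta$ filling the levels within $\eta/(2C_0)$ of $\tau_0$. By (1), the corresponding slabs are disjoint and lie in the band.

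In both cases $\mathcal T_\eta$ is nonempty and has $n^{\gamma-\theta+o(1)}$ points.

*Step 2: independent variables.* Let $E_0$ be the set of observations with no outcome in the band. Let $E_1$ be the set with exactly one. For $x\in\mathcal X_\eta$ and $t\in\mathcal X_\eta\times\mathcal T_\eta$, define
$$\tilde\xi_x=\delta^{-1}\big(\mathbb G_j[\zeta_{(x,\tau_0)}1_{E_0}]\big)_{j\le\kappa},\qquad \tilde F_t=\delta^{-1}\sum_j\mathbb G_j[\chi_{t,j}(u)1_{E_1}].$$
The functions defining distinct variables in this list have disjoint supports. So all these variables are independent in the Poisson model.

The discarded parts are small:
$$\|\zeta_{(x,\tau_0)}1_{E_0^c}\|_h^2\le C\eta,\qquad \|\chi_{t,j}(u)1_{E_1^c}\|_h^2\le C\eta. \tag{18}$$
The first bound holds because the band has length $2\eta$. For the second, the function is $O(\delta^{-1/2})$. It is nonzero only if one outcome is in the slab and another is in the band. This has conditional probability $O(\delta\eta)$ by (A2), and it is impossible if $k=1$.

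*Step 3: some window succeeds.* The function $s_t$ is Lipschitz, so $s_t\ge\bar s-C\eta$ on $\mathcal X_\eta\times\mathcal T_\eta$. By (8), (9) and (18), Lemma 6(b) applies to $\tilde\xi_x$ and to $w^\top\tilde F_t/(v\bar s\sqrt a)$, with $\varrho=1-C\eta$.

Say that $x\in\mathcal X_\eta$ *succeeds* if $|\tilde\xi_x-u|<\eta$ and
$$w^\top\tilde F_{(x,\tau)}>v\bar s\sqrt a\,(y-\eta)\quad\text{for some }\tau\in\mathcal T_\eta.$$
We use independence and the inequality $1-(1-\pi)^J\ge\frac12\min(1,J\pi)$. In the Poisson model, each $x$ succeeds with probability at least
$$n^{-a^2/(2\varrho)-o(1)}\,\min\big(1,\ n^{\gamma-\theta-y^2/(2\varrho)}\big).$$
By (17), for small $\eta$ these probabilities sum over $\mathcal X_\eta$ to at least $n^\varepsilon$, for some $\varepsilon>0$.

Different windows are independent. So in the Poisson model, no window succeeds with probability at most $\exp(-n^\varepsilon)$. In the original model this probability is at most $Cn^2\exp(-n^\varepsilon)$, which tends to zero.

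*Step 4: conclusion.* Work in the original model, and let $t=(x,\tau)$ be a successful pair. By Lemma 1 and (18), with high probability,
$$|\xi_{(x,\tau_0)}-\tilde\xi_x|+|F_t(u)-\tilde F_t|\le C\sqrt\eta.$$
Also $|\xi_t-\xi_{(x,\tau_0)}|\le C\sqrt\eta$. This is trivial if $\mathcal T$ is a point, and follows from (14) otherwise. Thus $|\xi_t-u|\le C\sqrt\eta$, and (13) gives
$$\|F_t(\xi_t)\|\ge w^\top F_t(\xi_t)\ge v\bar s\sqrt a\,(y-\eta)-C\eta^{1/4}.$$
Let $\eta\to0$ and take the supremum over $(a,y)$ satisfying (17). By (12), this proves (ii). ∎

## 6. Proofs of Theorems 1 and 2

Choose $w_0\in\mathcal W$ and a unit vector $u_0$ with $\varphi_{w_0}(u_0)=C_K^2$.

**Proof of Theorem 1.** In Scheme I take $A_1=I$ and $A_1'=0$. Then $v=C_K$, and (6) gives $\delta^{-3/2}R_t=F_t(\xi_t)+o_P(1)$ uniformly in $t$. Proposition 5 gives the first claim.

In Scheme II write $u=(u_1,u_2)$ and take
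$$A_1u=A_2u=u_1+u_2,\qquad A_1'u=u_1,\qquad A_2'=0.$$
By (6), $\delta^{-3/2}R_t^*=F_t(\xi_t)+o_P(1)$ uniformly in $t$. Here
$$V_w(u)=\varphi_w(u_2)+\varphi_w(u_1+u_2)\le C_K^2(|u_1|+2|u_2|)\le\sqrt5\,C_K^2|u|.$$
Equality holds at $w=w_0$ and $u=(u_0,2u_0)/\sqrt5$. So $v=5^{1/4}C_K$, and Proposition 5 gives the second claim. ∎

**Proof of Theorem 2.** If (U) is not assumed, centre at the population minimiser, so that (B) holds.

Use Scheme III. For $i\in\{1,2\}$ and $j\in\{3,4\}$, joining samples $i$ and $j$ gives an i.i.d. sample of size $n$. Mark statistics computed from it by the superscript $ij$. For any statistic $T$ put
$$\Delta T=T^{13}-T^{14}-T^{23}+T^{24}.$$
This difference vanishes for every additive statistic, including $\beta_t+L_t$. Hence, for every additive $T$,
$$\Delta(\hat\beta_t-T_t)=\Delta R_t. \tag{19}$$

The centred process of sample $ij$ is $(\mathbb G_i+\mathbb G_j)/\sqrt2$. Write $u^{ij}=(u_i+u_j)/\sqrt2$. Applying Lemma 3 to the four joined samples gives
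$$\delta^{-3/2}\Delta R_t=2^{-1/2}F_t(\xi_t)+o_P(1)$$
uniformly in $t$, where the pairs $(A_ju,A_j'u)$ for $j=1,\dots,4$ are
$$(u^{13},u^{14}),\quad(u^{24},u^{23}),\quad(u^{13},u^{23}),\quad(u^{24},u^{14}).$$
Thus
$$V_w(u)=\sqrt2\,\{\varphi_w(u_1-u_2)+\varphi_w(u_3-u_4)\}.$$
Taking $w=w_0$ and $u=(u_0,-u_0,u_0,-u_0)/2$ shows that $v\ge2^{3/4}C_K$. By Proposition 5(ii),
$$\delta^{-3/2}\sup_t\|\Delta R_t\|\ge2^{1/4}\Lambda_n(P)-o_P(1). \tag{20}$$

Let $\pi$ be the probability of the event in Theorem 2. Write its indicator as $I(U,V)$, where $U,V$ are the two halves of the sample. Let $U',V'$ be independent copies. Two applications of the Cauchy–Schwarz inequality give
$$E\big[I(U,V)I(U',V)I(U,V')I(U',V')\big]\ge\big(E[I(U,V)I(U',V)]\big)^2\ge\pi^4.$$

When all four indicators equal one, (19) gives $\sup_t\|\Delta R_t\|\le\Lambda_n(P)\delta^{3/2}$. Since $\liminf\theta_n>0$, $\Lambda_n(P)$ is bounded away from zero. Since $2^{1/4}>1$, (20) shows that this last event has probability tending to zero uniformly in $P$. That event does not involve $T$. Hence $\pi\to0$ uniformly in $P$ and $T$. ∎

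## 7. Scope

The results concern a deterministic bandwidth sequence; uniformity in $h$, as in [9], is not addressed. The exact constant is proved under (U). Without (U), Theorems 2 and 3 give the exact order $\delta^{3/2}$ for polynomially decreasing bandwidths, but not the constant. The reduction of the remainder to an empirical increment at a random argument follows the classical one-sample theory [6, 11, 12].
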